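\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[The depth of finite multiple $L$-values]{Dihedral symmetry and the depth of\\ finite multiple $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M32 (Primary), 17B01, 16T05 (Secondary)}
\keywords{finite multiple zeta values, depth filtration, double shuffle group}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bL}{\mathbb L}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
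\newcommand{\kk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\mm}{\mathbf m}
\newcommand{\ee}{\mathbf e}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ii}{\mathfrak i}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\DMR}{\mathrm{DMR}_0}
\newcommand{\dmr}{\mathfrak{dmr}_0}
\newcommand{\FDS}{\mathrm{FDS}}
\newcommand{\fds}{\mathfrak{fds}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}
\begin{abstract}
For every level $N\geqslant2$ we show that the harmonic and linear shuffle relations of finite multiple $L$-values define a scheme isomorphic to Racinet's double shuffle group, and that modulo the distribution relation this isomorphism identifies the depth filtrations. It follows that finite Euler sums satisfy a parity theorem, without products, in all depths. For finite multiple zeta values we obtain the expected parity reduction in all depths up to an error of lower order of growth in the weight.
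\end{abstract}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The finite multiple zeta values of Kaneko and Zagier \cite{KZ} are the sums $\sum_{p>m_1>\cdots>m_r>0}m_1^{-k_1}\cdots m_r^{-k_r}$ modulo $p$, taken for all large primes at once. They are expected to correspond to multiple zeta values modulo $\pi^2$, with the depth $r$ going down by one. In particular, a finite value whose weight and depth have the same parity should be a linear combination of finite values of smaller depth. This is easy if products are allowed. Without products it is known for $r\leqslant4$, by Bachmann and Risan \cite{BR}. A depth reduction for the real counterparts, the symmetric values, is proved in \cite{KZ}, but it does not carry over to finite values (cf.\ \cite[\S1]{BR}).

Finite multiple $L$-values, in which the sums are twisted by $N$-th roots of unity, are studied in \cite{J,SZ,T}. For $N=2$ they are called finite Euler sums. They and their symmetric counterparts satisfy the harmonic and the linear shuffle relations. Yasuda \cite{Yas} for $N=1$ and Anzawa \cite{A24} in general proved that symmetric values span the classical ones modulo $\pi i$. Two questions remain. Are these relations as strong as the regularized double shuffle relations? How do the two depth filtrations compare?

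Furusho and Komiyama \cite{FK}, building on Ecalle and Goncharov \cite{G}, showed that two shuffle symmetries of a mould over a finite abelian group force a cyclic symmetry. They identified it with the leading term of the first Kashiwara--Vergne equation. We use the exact form of this hidden symmetry to answer both questions for $N\geqslant2$, and we then return to level one. The results are the following.

\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Let $N\geqslant2$ and fix an invertible residue class of primes modulo $N$. In Theorem \ref{thm:iso} we prove that the scheme $\FDS$ defined by the harmonic and linear shuffle relations is isomorphic to Racinet's group:
$$\DMR\simeq\FDS .$$
Hence the finite values come from a unique point of $\DMR$. By Proposition \ref{prop:dist} this point satisfies the distribution relation.
\item Let $\cD_r$ and $\cF_r$ be the spans of the classical and of the finite values of depth $\leqslant r$ in the coordinate ring of $\DMR$. In Theorem \ref{thm:depth} we prove that, modulo the distribution relation,
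$$\cF_r=\cD_r\qquad(N\geqslant2,\ r\geqslant0).$$
\item A finite Euler sum of weight $k$ and depth $r$ with $k\not\equiv r\bmod2$ is a $\Q$-linear combination of finite Euler sums of depth $\leqslant r-1$ (Corollary \ref{cor:euler}). A finite multiple zeta value with $k\equiv r\bmod 2$ is a $\Q$-linear combination of finite Euler sums of depth $\leqslant r-2$ (Corollary \ref{cor:one}).
\item For $N=1$ and fixed $d$, Theorem \ref{thm:one} gives in weight $k$
$$\cF_{d+1}\subset\cD_d,\qquad\dim\cD_d/\cF_{d+1}=O(k^{d-2}),$$
whereas $\dim\cD_d$ grows like $k^{d-1}$ for $k\equiv d\bmod2$.
\end{enumerate}

We do not prove that the error term in (iv) vanishes. The parity conjecture at level one, with no signs allowed, therefore remains open for $r\geqslant5$.

The formulation of (i) is modelled on the level one conjecture in \cite{BR}. A point as in (i) can also be obtained from $p$-adic multiple $L$-values (cf.\ \cite{J}); our construction needs no $p$-adic theory. At level one, the exact cyclic symmetry of \S\ref{sec:cyc} is Ecalle's senary relation, proved in \cite{EF,Sch} and related to multitangent functions in \cite{H,KM}. We give a short proof for all $N$. An argument close to \S\ref{subsec:rigid} is used in \cite{A26} for the adjoint double shuffle relations. We also borrow the crossed product from \cite{Yad}, Lie differential forms from \cite{Ko}, and the normal form of a pencil from bi-Hamiltonian geometry \cite{GZ}.

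\section{Preparation on double shuffle relations}
We fix notation, and recall the two systems of relations and the map between them.

\subsection{Words and a crossed product}
Fix $N\geqslant1$ and $\alpha\in(\Z/N\Z)^\times$. Put $\Gamma=\mu_N$, $K=\Q(\mu_N)$ and $\chi(\sigma)=\sigma^\alpha$. The character $\chi$ is injective.

Let $\bL\subset\bA$ be the free Lie algebra and the free associative algebra over $K$ on $x$ and $y_\sigma$ ($\sigma\in\Gamma$), and put $y=y_1$. The \emph{weight} is the total degree and the \emph{depth} is the degree in the $y_\sigma$. The group $\Gamma$ acts by $\sigma(x)=x$ and $\sigma(y_\tau)=y_{\sigma\tau}$. We write $(h|w)$ for the coefficient of a word $w$, and $h=(h|1)+\sum_ah_aa$ with $a$ running over the letters. The reversal of $w$ is $\tilde w$ and its length is $|w|$.

Let $S$ be the antipode and $h\mapsto\sum h'\otimes h''$ the coproduct for which the letters are primitive. Put $h\triangleright y=\sum S(h')yh''=\ad(Sh)(y)\in\bL$. Induction on brackets shows that, for $\xi\in\bL$ and any derivation $d$,
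\begin{equation}\label{eq:fox}
d\xi=\sum_a\ad(\xi_a)(da).
\end{equation}
In particular, $\xi$ does not involve $a$ if $\xi_a=0$. Let $d$ send $y$ to a new letter and kill the other letters. Using $S(\xi)=-\xi$, we obtain the classical identity
\begin{equation}\label{eq:lie}
(\xi|\tilde u\,y\,v)=(-1)^{|u|}(\xi|y(u\sh v))\qquad(\xi\in\bL).
\end{equation}

Let $\bV=\bA\rtimes\Gamma$, with $[\sigma]h=\sigma(h)[\sigma]$ and $S[\sigma]=[\sigma^{-1}]$, and put $\ee=\sum_\sigma[\sigma]$. We say that $h[\sigma]$ has \emph{label} $\sigma$. Labels multiply in tensor products. A character $\lambda$ of $\Gamma$ also denotes the automorphism that multiplies elements of label $\sigma$ by $\lambda(\sigma)$. Thus $S\lambda=\lambda^{-1}S$.

The subalgebra $\bW=K\oplus\bV y$ is free on $y_{n,\sigma}=x^{n-1}[\sigma]y$. For an index $\kk=(k_1,\dots,k_r;\sigma_1,\dots,\sigma_r)$ of depth $r\geqslant0$, put $|\kk|=\sum k_i$, $\sigma_\kk=\sigma_1\cdots\sigma_r$, and
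\begin{gather*}
\bar\kk=(k_r,\dots,k_1;\sigma_r^{-1},\dots,\sigma_1^{-1}),\qquad y_\kk=y_{k_1,\sigma_1}\cdots y_{k_r,\sigma_r},\\
w_\kk=x^{k_1-1}y_{\sigma_1}x^{k_2-1}y_{\sigma_1\sigma_2}\cdots x^{k_r-1}y_{\sigma_1\cdots\sigma_r}.
\end{gather*}
Then $y_\kk=w_\kk[\sigma_\kk]$, and
\begin{equation}\label{eq:word}
\tilde w_\kk\,y\,w_\bl=\sigma_\kk(y\,w_{\bar\kk\bl}).
\end{equation}
Define $\pi:\bA\to\bW$ by
$$\pi(h)=\sum_\kk(h|w_\kk)y_\kk=(h|1)+h^\flat y,\qquad h^\flat=\sum_\sigma h_{y_\sigma}[\sigma].$$

The \emph{harmonic coproduct} is the algebra homomorphism on $\bW$ with
$$\Delta_*y_{n,\sigma}=y_{n,\sigma}\otimes1+1\otimes y_{n,\sigma}+\sum_{i+j=n,\ \rho\tau=\sigma}y_{i,\rho}\otimes y_{j,\tau}.$$
We put $\tilde\Delta h=\Delta_*h-h\otimes1-1\otimes h$. The anti-automorphism $\iota$ of $\bW$ given by $\iota(y_\kk)=(-1)^{|\kk|}y_{\bar\kk}$ satisfies $\iota(Hy)=-S(H)y$. Both $\iota$ and $\chi$ commute with $\Delta_*$. By Newton's identities, a $\Delta_*$-primitive element $g$ of weight $k$ satisfies
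\begin{equation}\label{eq:newton}
(g|y^k)=(-1)^{k-1}k^{-1}(g|y_{k,1}).
\end{equation}

\subsection{The double shuffle group}
\begin{defn}[\cite{R}]
For a commutative $K$-algebra $R$, the set $\DMR(R)$ consists of the series $\Phi\in R\langle\langle x,y_\sigma\rangle\rangle$ such that
\begin{enumerate}
\item[(a)] $\Phi$ is group-like and $(\Phi|x)=(\Phi|y)=0$;
\item[(b)] $C\pi(\Phi)$ is $\Delta_*$-group-like, where $C=\exp\sum_{n\geqslant2}\frac{(-1)^{n-1}}n(\Phi|x^{n-1}y)y^n$;
\item[(c)] $(\Phi|x^{n-1}y_\sigma)=(-1)^{n-1}(\Phi|x^{n-1}y_{\sigma^{-1}})$ for all $n$ and $\sigma$.
\end{enumerate}
We always write $A=\pi(\Phi)$ and $B=\iota(A)$.
\end{defn}

Racinet \cite[Theorem I]{R} proved that $\DMR$ is a prounipotent group scheme. (He imposes (c) only in low weight and derives the other cases. In any case the coefficients in (c) are additive for the group law.) Hence its coordinate ring $\cZ=\cZ(N)$ is a polynomial algebra on generators that are homogeneous for the weight. We denote by $\dmr\subset\bL$ its graded tangent space at $1$. By (c), only odd $n$ contribute to $C$, so $\iota(C)=C^{-1}$.

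\subsection{Finite multiple $L$-values}
Let $\cA_\alpha$ be the quotient of $\prod_{p\equiv\alpha\bmod N}\Z[\mu_N]/(p)$ by the direct sum. It is a $K$-algebra. The \emph{finite multiple $L$-values} are
$$L_\cA(\kk)=\Bigl(\sum_{p>m_1>\cdots>m_r>0}\frac{\sigma_1^{m_1}\cdots\sigma_r^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}}\bmod p\Bigr)_p\in\cA_\alpha .$$

\begin{defn}
The set $\FDS(R)$ consists of the $\Delta_*$-group-like series $G=\sum G(\kk)y_\kk$ with coefficients in $R$ that satisfy the \emph{linear shuffle relations}
\begin{equation}\label{eq:ls}
G(\kk\sh\bl)=(-1)^{|\kk|}\chi(\sigma_\kk)\,G(\bar\kk\bl).
\end{equation}
The left hand side is defined by expanding $w_\kk\sh w_\bl$ in the words $w_\mm$. The graded tangent space $\fds$ at $1$ consists of the $\Delta_*$-primitive solutions of \eqref{eq:ls}.
\end{defn}

The series $G_\cA=\sum L_\cA(\kk)y_\kk$ belongs to $\FDS(\cA_\alpha)$ by \cite{SZ,T}. Indeed, \eqref{eq:ls} follows by truncating a product of two multiple polylogarithms and substituting $m_i\mapsto p-m_i$ in the first factor. For $\Phi\in\DMR(R)$ and $\psi\in\bL$ we put
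$$G_\Phi=\chi(B)A,\qquad T(\psi)=\pi(\psi)+\chi\iota\pi(\psi)=(\psi^\flat-\chi S\psi^\flat)y .$$
When $\Phi$ is the generating series of multiple $L$-values modulo $2\pi i$, the coefficients of $G_\Phi$ are the \emph{symmetric multiple $L$-values}.

\begin{lem}\label{lem:map}
{\rm(1)} The rule $\Phi\mapsto G_\Phi$ is a morphism $\DMR\to\FDS$ with tangent map $T$.

{\rm(2)} Every solution $g\in\bW$ of \eqref{eq:ls} of weight $k\geqslant1$ equals $T(\psi)$ for some $\psi\in\bL$ of weight $k$.
\end{lem}

\begin{proof}
Put $\langle f\rangle=\sum_\sigma\chi(\sigma)\sigma(f)$. If $f\in\bL$, then $\xi=\langle f\rangle$ satisfies $(\xi|\sigma(w))=\chi(\sigma)(\xi|w)$. So the numbers $(\xi|yw_\mm)$ satisfy \eqref{eq:ls}, by \eqref{eq:lie} and \eqref{eq:word}. The letters $y_\sigma$ occurring in $yw_\mm$ correspond to the factorizations $\mm=\bar\kk\bl$. Hence \eqref{eq:word} also gives
\begin{equation}\label{eq:cut}
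(\langle h\triangleright y\rangle|yw_\mm)=\sum_{\mm=\bar\kk\bl}(-1)^{|\kk|}\chi(\sigma_\kk)^{-1}(h|w_\kk\sh w_\bl)\qquad(h\in\bA).
\end{equation}

(1) For $h=\Phi$ the right hand side is $G_\Phi(\mm)$, which proves \eqref{eq:ls}. Moreover $G_\Phi=\chi\iota(CA)\cdot CA$ is a product of group-like series.

(2) For $h=\sum_\mm g(\mm)w_\mm/(1+\operatorname{depth}\mm)$ the right hand side of \eqref{eq:cut} is $g(\mm)$. Write $h\triangleright y=[x,\psi']+\sum_\sigma\sigma([y,\psi_\sigma])$ in $\bL$, and put $\psi=\sum\chi(\sigma)^{-1}\psi_\sigma$. Every word of $[x,\psi']$ begins or ends with $x$, so $g(\mm)=(\langle[y,\psi]\rangle|yw_\mm)$. Since $[y,\psi]=\psi\triangleright y$, formula \eqref{eq:cut} for $h=\psi$ gives $g=T(\psi)$.
\end{proof}

\section{Cyclic symmetry}\label{sec:cyc}
We prove an exact form of the cyclic symmetry and a rigidity lemma for it. In this section $N\geqslant1$ is arbitrary.

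\subsection{The reduction relation}
Let $\partial$ be the derivation of $\bV$ with $\partial x=1$ which kills $y$ and $\Gamma$. Put $h(t)=e^{-t\partial}h$, so that $x$ is replaced by $x-t$. The series
$$Y=1+\sum_{n,\sigma}y_{n,\sigma}t^{-n}=1+(t-x)^{-1}\ee y$$
is $\Delta_*$-group-like, and $\partial Y=-dY/dt$. Separating labels, we see that $\partial$ is a coderivation. Hence $h\mapsto h(t)$ commutes with $\Delta_*$.

We call a Laurent series in $t^{-1}$ \emph{negligible} if it is $O(t^{-1})$ and its coefficient of $t^{-1}$ has no component of label $1$.

\begin{lem}\label{lem:polar}
If $h\in\bA$ and $\partial h=0$, then
\begin{align*}
(\pi h)(t)\,(Y-1)&=h(t-x)^{-1}\ee y+h_x(t)\ee y,\\
(Y-1)\,(\iota\pi h)(t)&=(t-x)^{-1}\ee S(h)y-\ee\,(Sh_x)(t)y .
\end{align*}
\end{lem}

\begin{proof}
We have $h=h(t)=(h|1)+h_x(t)(x-t)+\sum h_{y_\sigma}(t)y_\sigma$ and $[\sigma]\ee=\ee$. Therefore
$$\bigl((h|1)+h^\flat(t)y\bigr)(t-x)^{-1}\ee=h(t-x)^{-1}\ee+h_x(t)\ee .$$
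Right multiplication by $y$ gives the first formula. For the second, apply $S$ together with $t\mapsto-t$ before multiplying by $y$.
\end{proof}

Let $\psi\in\bL$ with $(\psi|x)=0$, so that $\partial\psi=0$. Put $P=\pi(\psi)$ and $\psi^\sharp=\psi^\flat+\psi_x\ee$. By Lemma \ref{lem:polar},
\begin{equation}\label{eq:U}
\begin{split}
U_\psi&:=P(t)Y+Y(\iota P)(t)\\
&\phantom{:}=(\psi^\sharp-S\psi^\sharp)(t)\,y+\bigl(\psi(t-x)^{-1}\ee-(t-x)^{-1}\ee\psi\bigr)y .
\end{split}
\end{equation}
The last term is negligible, because $\psi\ee-\ee\psi$ has no component of label $1$. We call $\psi\in\bL$ \emph{special} if $\psi^\sharp=S\psi^\sharp$. When $(\psi|x)=0$, this means that $U_\psi$ is negligible. The lowest depth part of this condition is the push-invariance studied in \cite{FK}.

In the next statement $\Phi\in\DMR(\cZ)$ is the universal point, and identities are read separately in each weight of $\cZ$.

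\begin{prop}\label{prop:red}
We have
\begin{equation}\label{eq:red}
A(t)\,Y\,B(t)=1+\Phi\,(t-x)^{-1}\ee\,\Phi^{-1}y .
\end{equation}
In particular, every element of $\dmr$ is special.
\end{prop}

\begin{proof}
Since $\partial\Phi=0$, Lemma \ref{lem:polar} shows that the two sides differ by a polynomial in $t$. So we must prove that the polynomial part of the left hand side is $1$. We may instead prove this for the group-like series
$$X=CA(t)\,Y\,B(t)C^{-1}.$$
Let $X_k$ be its component with coefficients of weight $k$, so that $X_0=Y$. The coefficient of $t^{-1}$ in $X$ is $C\Phi\ee\Phi^{-1}yC^{-1}$, whose component of label $1$ is $y$. Thus for $k\geqslant1$ the coefficient of $t^{-1}$ in $X_k$ has no component of label $1$.

Assume that $X_j=O(t^{-1})$ for $0<j<k$, and let $\sum_iE_it^i$ be the polynomial part of $X_k$. Then
$$\Delta_*X_k=X_k\otimes Y+Y\otimes X_k+O(t^{-2}).$$
Take the component of label $1$ in the coefficient of $t^{-1}$. Writing $E_i^\tau$ for the component of $E_i$ of label $\tau$, we get
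$$\sum_{i,\sigma}\bigl(E_i^{\sigma^{-1}}\otimes y_{i+1,\sigma}+y_{i+1,\sigma}\otimes E_i^{\sigma^{-1}}\bigr)=0 .$$
Comparing the depths of the first factors shows that every $E_i$ is purely of depth one. So $\sum E_it^i$ is the part of $(A+B)(t)$ of depth one and weight $k$, and this vanishes by (c). This proves \eqref{eq:red}. Its linearization says that $U_\psi=O(t^{-1})$ for $\psi\in\dmr$.
\end{proof}

\subsection{Rigidity}\label{subsec:rigid}
\begin{lem}\label{lem:rigid}
Let $n\in\{1,2\}$ and let $D\in\bW^{\otimes n}$ be homogeneous of positive weight. If
$$M=D(t)\,Y^{\otimes n}-Y^{\otimes n}\,(\chi^{-1}D)(t)$$
is negligible, then $D\in K[y]^{\otimes n}$.
\end{lem}

\begin{proof}
Let $Z_j$ be $y_{j,1}$ if $n=1$, and $y_{j,1}\otimes1+1\otimes y_{j,1}$ if $n=2$. The centralizer of $Z_1$ is $K[y]^{\otimes n}$. Indeed, the $K[y]$-bimodule $\bW$ is the direct sum of $K[y]$ and of free bimodules. So $\bW^{\otimes n}$ is a direct sum of polynomial rings, on each of which $\ad(Z_1)$ is multiplication by a linear form. This form vanishes only on the summand $K[y]^{\otimes n}$.

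Suppose $D\neq0$, and let $D_0$ be its component of lowest depth $d$. The depth $d$ part of $M$ is the polynomial $(1-\chi^{-1})D_0(t)$, which must vanish. As $\chi$ is injective, $D_0$ has label $1$. The part of $M$ of depth $d+1$ and label $1$ now gives
$$\Bigl[D_0(t),\ \sum_{j\geqslant1}Z_jt^{-j}\Bigr]=O(t^{-2}).$$
Write $D_0(t)=at^m+bt^{m-1}+\cdots$ with $a\neq0$. Then $[a,Z_1]=0$, so $a\in K[y]^{\otimes n}$, and $a$ has degree $d$.

Suppose $m\geqslant1$. Then also $[b,Z_1]+[a,Z_2]=0$. Let $\varrho$ be the derivation which sends $y$ to $y_{2,1}$ and kills the other generators of $\bW$. Applying it to $[a,Z_1]=0$ shows that $b-\varrho a$ commutes with $Z_1$. Hence $\partial b=\partial\varrho a=d\cdot a$. On the other hand, $dD_0(t)/dt=-\partial D_0(t)$ gives $ma=-\partial b$. Thus $(m+d)a=0$, which is absurd.

So $m=0$ and $D_0=a$. Its depth equals its weight, and therefore $D=D_0$.
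\end{proof}

For $N=1$ the following is the formal version of Yasuda's theorem \cite{Yas}.

\begin{prop}\label{prop:inj}
The map $T:\dmr\to\fds$ is injective.
\end{prop}

\begin{proof}
Let $\psi\in\dmr$ have weight $k$ and satisfy $T(\psi)=0$. Then $\iota P=-\chi^{-1}P$, and $U_\psi$ is negligible by Proposition \ref{prop:red}. By Lemma \ref{lem:rigid}, $P$ is a multiple of $y^k$. Since $(\psi|y^k)=0$, we get $P=0$. Hence $\psi$ involves no $y_\sigma$, and $\psi=0$.
\end{proof}

\section{The finite double shuffle scheme}
In this section $N\geqslant2$. We construct a special Lie element from each element of $\fds$, and deduce that $\DMR\simeq\FDS$.

\subsection{Two differentials}
Adjoin odd letters $\vartheta_\sigma$ to $\bL$, with $\sigma(\vartheta_\tau)=\vartheta_{\sigma\tau}$, and put $\vartheta=\vartheta_1$. The algebra $\bV$ acts on the resulting free Lie superalgebra, with $\bA$ acting through $\ad$. We write this action as $H\cdot a$.

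Let $\tr$ be the projection of the enveloping algebra onto its quotient by supercommutators. Let $\Omega=\bigoplus\Omega^j$ be the span of the $\tr(ab)$ for Lie elements $a$ and $b$, graded by the number of odd letters. Since $\tr([a,b]c)=\tr(a[b,c])$, every element of $\Omega^1$ has the form $\sum\tr(\vartheta_\sigma\psi_\sigma)$ with $\psi_\sigma\in\bL$.

Define odd derivations which kill the $\vartheta_\sigma$ by
$$d_1x=\sum_\sigma\vartheta_\sigma,\quad d_1y_\sigma=\vartheta_\sigma,\qquad d_2x=0,\quad d_2y_\sigma=\chi(\sigma)^{-1}\vartheta_\sigma .$$
They are anticommuting differentials on $\Omega$, with $\sigma d_1=d_1\sigma$ and $\sigma d_2=\chi(\sigma)d_2\sigma$. Put $z=\sum y_\sigma-x$, so that $d_1z=0$.

\begin{lem}\label{lem:ddbar}
If $\omega\in\Omega^2$ and $d_1\omega=d_2\omega=0$, then $\omega=d_2\eta$ for some $\eta\in\Omega^1$ with $d_1\eta=0$.
\end{lem}

\begin{proof}
Put $a_0=z$, $a_N=x$ and $a_j=\sum\chi(\sigma)^{-j}y_\sigma$ for $0<j<N$. Put $b_j=\sum\chi(\sigma)^{-j}\vartheta_\sigma$ for $1\leqslant j\leqslant N$. Since $\chi$ is injective, these form a new system of free generators. We have
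$$d_1a_0=0,\quad d_1a_j=b_j\ \ (j>0),\qquad d_2a_j=b_{j+1}\ \ (j<N),\quad d_2a_N=0 .$$
The anticommutator of $d_1$ with the derivation $b_j\mapsto a_j$ counts the letters other than $a_0$. So $d_1$ is exact on $\Omega^j$ for $j\geqslant1$. The same holds for $d_2$, using $b_{j+1}\mapsto a_j$.

Give $a_j$ and $b_j$ height $j$. Then $d_1$ preserves the height and $d_2$ raises it by one. We may assume that $\omega$ is homogeneous, and we argue by induction on its height; in negative height there is nothing to prove. Write $\omega=d_2\eta_0$. The form $d_1\eta_0$ is killed by both differentials and has smaller height. By induction and the exactness of $d_1$, we have $d_1\eta_0=d_2d_1f$ for some $f\in\Omega^0$. Then $\eta=\eta_0+d_2f$ has the required properties.
\end{proof}

For a character $\lambda$, for $\psi\in\bL$ and for $H\in\bV$, put
$$\eta_\lambda(\psi)=\sum_\sigma\lambda(\sigma)\,\sigma\bigl(\tr(\vartheta\psi)\bigr),\qquad j_\lambda(H)=\sum_\sigma\lambda(\sigma)\,\sigma\bigl(\tr(\vartheta\,(H\cdot\vartheta))\bigr).$$
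By \eqref{eq:fox}, we have $d_1\psi=\psi^\sharp\cdot\vartheta$ and $d_2\psi=(\chi^{-1}\psi^\flat)\cdot\vartheta$. Therefore
\begin{equation}\label{eq:deta}
d_1\eta_\lambda(\psi)=-j_\lambda(\psi^\sharp),\qquad d_2\eta_1(\psi)=-j_{\chi^{-1}}(\chi^{-1}\psi^\flat).
\end{equation}

\begin{lem}\label{lem:j}
We have $j_\lambda(H)=\frac12j_\lambda(H-\lambda SH)$, and $j_\lambda(H)$ determines $H-\lambda SH$.
\end{lem}

\begin{proof}
For $H=h[\tau]$ we have
$$\tr\bigl(\vartheta\,\ad(h)\vartheta_\tau\bigr)=-\tr\bigl(\vartheta_\tau\,\ad(Sh)\vartheta\bigr)=-\tau\bigl(\tr(\vartheta\,(SH\cdot\vartheta))\bigr).$$
Hence $j_\lambda(H)=-j_\lambda(\lambda SH)$, which is the first claim. Next, sum the signed rotations of a cyclic word with two odd letters. Send each word $\vartheta u\vartheta_\tau$ to $u[\tau]$, and the other words to $0$. Since $\ad(h)\vartheta_\tau=\sum h'\vartheta_\tau S(h'')$, this linear map takes $j_\lambda(H)$ to $H-\lambda SH$.
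\end{proof}

\begin{prop}\label{prop:special}
Every $g\in\fds$ of weight $k$ equals $T(\psi)$ for a special $\psi\in\bL$ of weight $k$.
\end{prop}

\begin{proof}
Write $g=Hy$. By Lemma \ref{lem:map}, $H=\phi^\flat-\chi S\phi^\flat$ for some $\phi\in\bL$. By \eqref{eq:deta} and Lemma \ref{lem:j},
\begin{equation}\label{eq:omega}
\omega:=d_2\eta_1(\phi)=-\tfrac12j_{\chi^{-1}}(\chi^{-1}H).
\end{equation}

We show that $\omega$ is also $d_1$-exact. Let $\theta$ be the automorphism of $\bV$ with $\theta x=z$, $\theta y=y$ and $\theta[\sigma]=[\sigma^{-1}]$. It commutes with $S$, and $\theta\chi=\chi^{-1}\theta$. The antipode $S_*$ of $(\bW,\Delta_*)$ preserves labels. Since $\ee y\ee=(\sum y_\sigma)\ee$, it sends $Y$ to
$$Y^{-1}=1-(t-x+\ee y)^{-1}\ee y=1-(t+z)^{-1}\ee y .$$
Thus $S_*(H'y)=-(\theta SH')y$ holds for the generators $H'y=y_{n,\sigma}$, and hence for all $H'\in\bV$. As $g$ is primitive, we obtain $H=\theta SH$.

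Put $\phi'=\theta\phi$. From $d_1z=0$ and \eqref{eq:fox} we get $\phi'^\sharp=\theta(\phi^\flat)$. Consequently
$$H=\theta SH=S\phi'^\sharp-\chi\phi'^\sharp,\qquad\text{that is,}\qquad\chi^{-1}H=-(\phi'^\sharp-\chi^{-1}S\phi'^\sharp).$$
So $\omega=j_{\chi^{-1}}(\phi'^\sharp)=-d_1\eta_{\chi^{-1}}(\phi')$.

By Lemma \ref{lem:ddbar}, $\omega=d_2\eta$ with $d_1\eta=0$, and we may take $\eta$ of total degree $k+1$. Since $\sigma\omega=\chi(\sigma)\omega$, we may average $\eta$ over $\Gamma$. Then $\eta=\eta_1(\psi)$ for some $\psi\in\bL$ of weight $k$. By \eqref{eq:deta} and Lemma \ref{lem:j}, the equation $d_1\eta=0$ says that $\psi$ is special. The equation $d_2\eta_1(\psi)=d_2\eta_1(\phi)$ says that $T(\psi)=T(\phi)=g$.
\end{proof}

\subsection{The isomorphism}
\begin{thm}\label{thm:iso}
The morphism $\DMR\to\FDS$, $\Phi\mapsto G_\Phi$, is an isomorphism. In particular, the coordinate ring of $\FDS$ is a polynomial algebra which does not depend on $\alpha$.
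\end{thm}

\begin{proof}
We first prove that $T:\dmr\to\fds$ is surjective. Let $g=T(\psi)$ be as in Proposition \ref{prop:special}. The elements $x$ and $y$ are special and are killed by $T$, so we may assume $(\psi|x)=(\psi|y)=0$. The depth zero part of $\psi^\sharp=S\psi^\sharp$ is condition (c). This settles the case $k=1$.

Let $k\geqslant2$, and put $P=\pi(\psi)$ and $D=\tilde\Delta P$. Since $g=P+\chi\iota P$ is primitive, $\tilde\Delta(\iota P)=-\chi^{-1}D$. Applying $\Delta_*$ to the definition of $U_\psi$ gives
$$D(t)\,Y^{\otimes2}-Y^{\otimes2}\,(\chi^{-1}D)(t)=\Delta_*U_\psi-U_\psi\otimes Y-Y\otimes U_\psi .$$
The right hand side is negligible because $U_\psi$ is. By Lemma \ref{lem:rigid}, $D=\sum_{0<i<k}c_i\,y^i\otimes y^{k-i}$. Coassociativity gives $ic_i=\binom{k-1}{i-1}c_1$, so $D=c\,\tilde\Delta(y^k)$ with $c=c_1/k$. Thus $P-cy^k$ is primitive. Since $(P|y^k)=0$, formula \eqref{eq:newton} gives $-c=(-1)^{k-1}k^{-1}(\psi|x^{k-1}y)$. This is the linearization of (b), so $\psi\in\dmr$.

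By Proposition \ref{prop:inj}, $T$ is therefore bijective. So the map $\mathcal O(\FDS)\to\cZ$ of connected graded algebras is bijective on indecomposables. Lifting polynomial generators of $\cZ$ defines a section. The section is surjective because it is surjective on indecomposables, so it is an inverse.
\end{proof}

\subsection{The distribution relation}
Let $\Phi_\cA\in\DMR(\cA_\alpha)$ be the point corresponding to $G_\cA$.

\begin{prop}\label{prop:dist}
The point $\Phi=\Phi_\cA$ satisfies, for $k_1\geqslant2$,
\begin{equation}\label{eq:dist}
(\Phi|x^{k_1-1}y\cdots x^{k_r-1}y)=N^{k_1+\cdots+k_r-r}\sum_{\tau_1,\dots,\tau_r\in\Gamma}(\Phi|x^{k_1-1}y_{\tau_1}\cdots x^{k_r-1}y_{\tau_r}).
\end{equation}
\end{prop}

\begin{proof}
Define algebra homomorphisms $\ii$ and $\pp_c$ ($c\in\Z/N\Z$) from $\bW$ to its level one analogue by
$$\ii(y_{n,\sigma})=\delta_{\sigma,1}\,y_{n,1},\qquad\pp_c(y_{n,\sigma})=\sigma^{-c}N^{n-1}y_{n,1}.$$
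Both $\ii$ and $\pp_0$ commute with $\Delta_*$.

The coefficients of $\pp_c(G_\cA)$ are the sums of $\prod(N/m_i)^{k_i}$ over $p>m_1>\cdots>m_r>0$ with all $m_i\equiv c\bmod N$. For $c=j\alpha$ with $1\leqslant j\leqslant N$, substitute $m=Nm'-(N-j)p$. This gives the sums of $\prod m_i'^{-k_i}$ over the range $(N-j)p/N<m'<(N-j+1)p/N$. These ranges partition $0<m'<p$, so
$$\ii(G_\cA)=\pp_\alpha(G_\cA)\,\pp_{2\alpha}(G_\cA)\cdots\pp_{N\alpha}(G_\cA).$$

Put $A_c=\pp_c(A)$ and $B_c=\pp_c(B)$, so that $\pp_c(G_\Phi)=B_{c-\alpha}A_c$. For $c\neq0$ we have $\pp_c(Y)=1$, and the constant term in $t$ of \eqref{eq:red} gives $A_cB_c=1$. The product above therefore telescopes:
\begin{equation}\label{eq:tele}
\ii(B)\,\ii(A)=B_0A_0 .
\end{equation}

Let $\Phi_1$ be obtained from $\Phi$ by setting $y_\sigma=0$ for $\sigma\neq1$. Put $\Phi_2=e^{-sy}\Phi(Nx,y,\dots,y)$ with $s=\sum_\sigma(\Phi|y_\sigma)$. Both series are group-like and have no linear term. We have $\pi(\Phi_1)=\ii(A)$ and $\pi(\Phi_2)=e^{-sy}A_0$. Hence both series $C\pi(\Phi_i)$ are $\Delta_*$-group-like, with the same factor $C$. By \eqref{eq:tele}, the two series $\iota\pi(\Phi_i)\,\pi(\Phi_i)$ are equal.

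Suppose $\Phi_1\neq\Phi_2$, and let $\psi$ be the component of lowest weight $k\geqslant2$ of their difference. Then $\psi$ is a Lie element, $\pi(\psi)$ is primitive, and $T(\psi)=0$. By \eqref{eq:newton}, $(\psi|x^{k-1}y)=0$. So $\psi$ lies in the level one space $\dmr\otimes\cA_\alpha$, which contradicts Proposition \ref{prop:inj}. Thus $\Phi_1=\Phi_2$. Comparing the words that begin with $x$ gives \eqref{eq:dist}.
\end{proof}

\section{The depth filtration}
We compare the two depth filtrations, first for $N\geqslant2$ and then for $N=1$.

Let $R$ be a graded quotient of $\cZ$ with universal point $\Phi$. Let $\cD_r\subset R$ be the span of the coefficients of $\Phi$ of depth $\leqslant r$. By Lemma \ref{lem:polar}, it is already spanned by the coefficients of $A$ of depth $\leqslant r$. Let $\cF_r$ be the span of the coefficients of $G_\Phi$ of depth $\leqslant r$. The shuffle and harmonic products give
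$$\cD_r\cD_s\subset\cD_{r+s},\qquad\cF_r\cF_s\subset\cF_{r+s},\qquad\cF_r\subset\cD_r .$$
A bar on a series means that each coefficient of depth $r$ is replaced by its class in $\gr_rR=\cD_r/\cD_{r-1}$.

\begin{lem}\label{lem:gr}
We have $\bar A\bar B=1$. If $N\leqslant2$, then $\cD_r=\cD_{r-1}$ in every weight $k\not\equiv r\bmod2$.
\end{lem}

\begin{proof}
In depth $r\geqslant1$, all terms of \eqref{eq:red} other than $A(t)B(t)$ have coefficients in $\cD_{r-1}$. This proves the first claim.

Since $\bar C=1$, condition (b) says that $\bar A$ is group-like for the coproduct in which all $y_{n,\sigma}$ are primitive. So the coefficient of $y_\kk$ in $\bar A^{-1}$ is $(-1)^r$ times the coefficient of the reversed word in $\bar A$. For $N\leqslant2$, the coefficient of $y_\kk$ in $\bar B$ is $(-1)^{|\kk|}$ times the same element. The second claim follows.
\end{proof}

\subsection{Higher level}
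\begin{thm}\label{thm:depth}
Let $N\geqslant2$, and let $R$ be the quotient of $\cZ$ by the relations \eqref{eq:dist}. Then $\cF_r=\cD_r$ for all $r\geqslant0$.
\end{thm}

\begin{proof}
The images of the $\cF_r$ form a bigraded subalgebra of $\gr R$. By induction on $r$, it suffices to show that this subalgebra is all of $\gr R$. If it is not, there is a nonzero linear form $\delta$, supported in one bidegree $(k,d)\neq(0,0)$, which kills the subalgebra and all products of elements of positive weight.

Then $\psi=\delta(\bar\Phi)$ is a nonzero Lie element of weight $k$ and depth $d$. Put $P=\pi(\psi)$. Applying $\delta$ to $\bar A\bar B=1$ and to $\bar G_\Phi$ gives
$$P+\iota P=0,\qquad P+\chi\iota P=0 .$$
So $P$ has label $1$, that is, $\psi_{y_\sigma}=0$ for $\sigma\neq1$. Hence $\psi$ involves only $x$ and $y$.

If $k=d$, then $\psi$ is a multiple of $y$, which is excluded by (a). If $k>d$, then \eqref{eq:dist} gives $(\psi|w)=N^{k-d}(\psi|w)$, and so $(\psi|w)=0$, for every word $w$ that begins with $x$ and ends with $y$. But the lexicographically first word of a nonzero Lie element of weight $\geqslant2$ is a Lyndon word, and so has this form. This is a contradiction.
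\end{proof}

The generating series of multiple $L$-values modulo $2\pi i$ is a point of $\DMR$ satisfying \eqref{eq:dist} (cf.\ \cite{R}). So in each weight and for each $\alpha$, the symmetric values of depth $\leqslant r$ span exactly the multiple $L$-values of depth $\leqslant r$ modulo $2\pi i$. By Proposition \ref{prop:dist}, the finite values of depth $\leqslant r$ likewise span exactly the coefficients of $\Phi_\cA$ of depth $\leqslant r$. For $N=2$, Lemma \ref{lem:gr} now yields the following.

\begin{cor}\label{cor:euler}
Every finite Euler sum of weight $k$ and depth $r$ with $k\not\equiv r\bmod2$ is a $\Q$-linear combination of finite Euler sums of weight $k$ and depth $\leqslant r-1$.
\end{cor}

\subsection{Level one}
Now let $N=1$ and $R=\cZ(1)$.

\begin{thm}\label{thm:one}
Fix $d\geqslant1$. In every weight $k\geqslant1$ we have $\cF_{d+1}\subset\cD_d$. Equality holds if $d=1$, and in general
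$$\dim\cD_d/\cF_{d+1}=O(k^{d-2})\qquad(k\to\infty).$$
\end{thm}

\begin{proof}
Here $G_\Phi=BA$, so \eqref{eq:red} gives
$$G_\Phi(t)=Y^{-1}(1+Q),\qquad Q=A(t)^{-1}\cdot\Phi(t-x)^{-1}\Phi^{-1}y\cdot A(t).$$
The depth $r$ part of $Q$ has coefficients in $\cD_{r-1}$, and $Y^{-1}$ has rational coefficients. This proves the inclusion. It also shows that, in depth $r=d+1$ and positive weight, $G_\Phi(t)\equiv Q$ modulo $\cD_{d-1}$.

Identify $x^{n_1}y\cdots x^{n_r}y$ with $v_1^{n_1}\cdots v_r^{n_r}$. Let $\Phi^{\pm1}(v_1,\dots,v_i)$ be the generating series of the coefficients of $x^{n_1}y\cdots yx^{n_i}$ in $\Phi^{\pm1}$. It is invariant under a simultaneous translation of its variables, because $\partial\Phi=0$.

Let $\varphi$ be a linear form on the weight $k$ part of $\cD_d$ which kills $\cF_{d+1}+\cD_{d-1}$. Then $\varphi$ kills the depth $r$ part of $Q$. This part is a rational function of $t$, and at $t=0$ we obtain
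\begin{multline*}
\sum_{0\leqslant a<i\leqslant b\leqslant r}\frac1{v_i}\,\varphi\Bigl(A^{-1}(v_1,\dots,v_a)\,\Phi(v_{a+1},\dots,v_i)\\
\cdot\Phi^{-1}(v_i,\dots,v_b)\,A(v_{b+1},\dots,v_r)\Bigr)=0 .
\end{multline*}
Multiply this by $v_1\cdots v_r$, and put $\partial_{ab}=\sum_{a<j\leqslant b}\partial/\partial v_j$. Under a simultaneous translation of $v_{a+1},\dots,v_b$, each term with indices $(a,b)$ is a polynomial of degree at most $b-a-1$ in the translation parameter. So it is killed by $\partial_{ab}^{\,b-a}$. The only term with $(a,b)=(0,1)$ is
$$f_\varphi=v_2\cdots v_r\,\varphi\bigl(A(v_2,\dots,v_r)\bigr).$$
Hence $f_\varphi$ is killed by
$$\Lambda=\prod_{(a,b)\neq(0,1)}\partial_{ab}^{\,b-a},$$
an operator of order $m=\binom{r+2}3-1$.

The polynomial $f_\varphi$ is homogeneous of degree $k$ in the $d$ variables $v_2,\dots,v_r$, and it determines $\varphi$. On such polynomials $\Lambda$ acts as a nonzero homogeneous operator with constant coefficients. It is therefore surjective from degree $k$ to degree $k-m$. For $d\geqslant2$ and $k\geqslant m$ we conclude that
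$$\dim\cD_d/(\cF_{d+1}+\cD_{d-1})\leqslant\binom{k+d-1}{d-1}-\binom{k-m+d-1}{d-1}=O(k^{d-2}).$$
For $d=1$ we have $m=3$, so $f_\varphi=0$ if $k\geqslant3$. If $k\leqslant2$, then $f_\varphi=0$ by (a) and (c). The theorem follows by induction on $d$.
\end{proof}

\begin{rem}
For each odd $n\geqslant3$, the space $\dmr$ contains an element with nonzero coefficient of $x^{n-1}y$ (cf.\ \cite{R}). So the coefficients $(\Phi|x^{n-1}y)$ are algebraically independent in $\cZ(1)$. Their $d$-fold products show that $\dim\cD_d$ has order $k^{d-1}$ for $k\equiv d\bmod2$. In these weights $\dim\cF_{d+1}/\dim\cD_d\to1$.
\end{rem}

\begin{cor}\label{cor:one}
Let $\mathrm{Fil}_r$ be the $\Q$-span of the finite multiple zeta values of weight $k\geqslant1$ and depth $\leqslant r$.
\begin{enumerate}
\item Every element of $\mathrm{Fil}_r$ is a $\Q$-linear combination of finite Euler sums of weight $k$ and depth $\leqslant r-1$. If $k\equiv r\bmod2$, depth $\leqslant r-2$ suffices.
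\item For fixed $r\geqslant5$ and $k\equiv r\bmod2$, we have $\dim\mathrm{Fil}_r/\mathrm{Fil}_{r-1}=O(k^{r-4})$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\Phi_\cA$ of level $2$ and set $y_{-1}=0$. This is a point of $\DMR$ of level one, and the corresponding homomorphism maps the weight $k$ part of $\cF_r\subset\cZ(1)$ onto $\mathrm{Fil}_r$. By Theorem \ref{thm:one} and Lemma \ref{lem:gr}, $\cF_r\subset\cD_{r-1}$, and $\cF_r\subset\cD_{r-2}$ if $k\equiv r\bmod2$. The image of $\cD_s$ is spanned by coefficients of $\Phi_\cA$ of depth $\leqslant s$. So (1) follows from Theorem \ref{thm:depth} and Proposition \ref{prop:dist}. For (2), note that $\cF_r/\cF_{r-1}\subset\cD_{r-2}/\cF_{r-1}$, and apply Theorem \ref{thm:one} with $d=r-2$.
\end{proof}

\begin{rem}
The proof shows that the equality $\cF_{d+1}=\cD_d$ at level one would imply the parity conjecture in depth $d+2$. Our argument does not decide this equality, because it does not exclude linear forms $\varphi$ with $f_\varphi$ in the kernel of $\Lambda$.
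\end{rem}

\end{document}
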